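\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\su}{\mathsf{u}}
\newcommand{\sv}{\mathsf{v}}

\begin{document}

\title{\bf Packing and Hausdorff measures of overlapping self-similar sets.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We ask whether every self-similar set has positive and finite Hausdorff or packing measure for a suitable gauge function. The answer is no: we construct a self-similar subset of the line whose Hausdorff and packing measures are zero or infinite for every gauge. We also give a family of planar sets, generated by four maps, almost all of which have an exact packing measure and no exact Hausdorff measure. In the opposite direction, almost every homogeneous self-similar subset of the line with similarity dimension less than one has an exact Hausdorff measure. This applies to the sets of zero Hausdorff measure found by Peres, Simon and Solomyak.

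\medskip\noindent
{\bf AMS subject classifications}: Primary 28A78, 28A80. Secondary 60F20.\\
{\bf Keywords}: {\it self-similar set, overlaps, gauge function, Hausdorff measure, packing measure.}
\end{abstract}

\section{Introduction}

A self-similar set is a non-empty compact set that is the union of its images under finitely many contracting similarities. Under the open set condition, its Hausdorff measure in the similarity dimension is positive and finite (Hutchinson \cite{Hu}), and Schief \cite{Sc} proved that this condition is also necessary. When the pieces overlap, the measure may vanish although the dimension does not drop. Peres, Simon and Solomyak \cite{PSS} showed that for almost every $u\in[3,6]$ the set
\begin{equation}\label{pss}
\Big\{\sum_{k\ge0}a_k4^{-k}\,;\ a_k\in\{0,1,u\}\Big\}
\end{equation}
has zero Hausdorff measure, but positive and finite packing measure, in its dimension. On the line and in dimension less than one, Farkas and Fraser \cite{FF} proved that the Hausdorff measure is positive exactly when the weak separation property holds. Answering a question of Peres and Solomyak \cite{PS}, Orponen \cite{Or} found a self-similar set whose packing measure vanishes too.

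These results concern power functions. They leave open whether a finer gauge always gives a positive and finite measure, as it does for the Brownian path. Sets with no such gauge are known: see Davies \cite{Da} for a compact example and Elekes and Keleti \cite{EK} for the Liouville numbers. For self-similar sets we know of no earlier answer, either in general or for the sets (\ref{pss}). We show that the answer is negative in general, and positive for almost all the sets (\ref{pss}).

\medskip

Let us fix the setting. A {\it system} consists of a ratio $\lambda\in(0,1/2]$, an alphabet $\cD$ with $N\ge2$ letters, and digits $z_a\in\R^d$, $a\in\cD$. For a finite or infinite word $w=w_0w_1\dots$ we put
$$\pi(w)=\sum_k\lambda^kz_{w_k}.$$
The set $K=\pi(\cD^\N)$ is self-similar, since $K=\bigcup_a(z_a+\lambda K)$, and its similarity dimension is $s=\log N/\log(1/\lambda)$. A {\it coding} of $x\in K$ is an infinite word $\omega$ with $\pi(\omega)=x$. We write $\bP$ for the uniform product measure on $\cD^\N$. Its image $\mu$ under $\pi$ is the {\it natural measure} of $K$.

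A {\it gauge} is a continuous non-decreasing function $g$ on $[0,\infty)$ that vanishes at $0$ and only there. It is {\it regular} if $g(2r)/g(r)$ is bounded. We denote by $B(x,r)$ the closed ball with centre $x$ and radius $r$. For $S\subset\R^d$, set
$$\cH_g(S)=\lim_{\varepsilon\downarrow0}\ \inf\sum_n g({\rm diam}\,S_n),\qquad
\cP^*_g(S)=\lim_{\varepsilon\downarrow0}\ \sup\sum_n g(r_n).$$
The infimum is over countable covers of $S$ by sets of diameter at most $\varepsilon$, and the supremum is over families of disjoint balls $B(x_n,r_n)$ with $x_n\in S$ and $r_n\le\varepsilon$. Then $\cH_g$ is the {\it Hausdorff measure}. The {\it packing measure} $\cP_g(S)$ is the infimum of $\sum_n\cP^*_g(S_n)$ over all countable covers of $S$. Either measure is called {\it exact} for $K$ if it gives $K$ positive and finite mass. Our main result is the following.

\begin{theorem}\label{line}
There is a self-similar set $K\subset\R$, generated by maps $x\mapsto x/b+z_a$ with $b$ an integer, such that for every gauge $g$,
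$$\cH_g(K)\in\{0,\infty\}\qquad\text{and}\qquad\cP_g(K)\in\{0,\infty\}.$$
\end{theorem}

No regularity is required of $g$. The theorem is deduced from a statement on the upper and lower densities
$$\overline\theta_g(x)=\limsup_{r\to0}\frac{\mu(B(x,r))}{g(r)},\qquad
\underline\theta_g(x)=\liminf_{r\to0}\frac{\mu(B(x,r))}{g(r)}.$$

\begin{proposition}\label{dens}
There is a system on the line, with $1/\lambda$ an integer, that has the following two properties.
\begin{description}
\item[(i)] Every point of $K$ has at most four codings.
\item[(ii)] For every gauge $g$ and for $\mu$-almost all $x$, both $\overline\theta_g(x)$ and $\underline\theta_g(x)$ belong to $\{0,\infty\}$.
\end{description}
\end{proposition}

\begin{remark}
By (i), distinct words of equal length have distinct images under $\pi$. A theorem of Rapaport \cite{Ra} then shows that $K$ has dimension $s$, which is less than $1$ in our construction. The case $g(r)=r^s$ of Theorem \ref{line} thus contains the existence result of \cite{Or}. We do not decide whether $\cH_g$ can be infinite and $\sigma$-finite on $K$.
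\end{remark}

The digits of this example are very well approximated by rationals. In the plane, the absence of an exact Hausdorff measure can hold for almost every parameter in a simple family.

\begin{theorem}\label{plane}
Let $1/3<\lambda<2/5$, and consider the four digits $(0,0)$, $(1,0)$, $(u,0)$ and $(0,1)$. For Lebesgue-almost every $u\in\R$, the following holds.
\begin{description}
\item[(i)] The packing measure with gauge $r^s$ is exact for $K$.
\item[(ii)] For every gauge $g$, we have $\cH_g(K)\in\{0,\infty\}$.
\end{description}
\end{theorem}

On the line, typical parameters behave in the opposite way.

\begin{theorem}\label{typical}
Consider a system in $\R^m$ with $N\lambda<1$ whose $N$ first-level pieces are disjoint. For $t\in\R^m$, let $K_t\subset\R$ and $\mu_t$ be the set and the natural measure with ratio $\lambda$ and digits $\langle t,z_a\rangle$. For Lebesgue-almost every $t$, there is a regular gauge $g$ such that
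$$\cH_g(\,\cdot\,\cap K_t)=\mu_t.$$
\end{theorem}

\begin{remark}
Taking for $(z_a)$ the standard basis of $\R^N$, we cover almost every choice of $N$ real digits. By affine invariance, we cover the sets (\ref{pss}) for almost every $u$. The gauge depends on the parameter, and we do not obtain it in closed form.
\end{remark}

The strategy for Theorems \ref{line} and \ref{plane} comes from Duquesne \cite{Du}, who proved that non-Brownian stable trees have no exact Hausdorff measure with regularly varying gauge. He first shows that an exact measure would inherit the branching and scaling properties of the tree, which forces it to be a multiple of the mass measure. He then excludes this, because the upper density of the mass measure at a typical point is $0$ or $\infty$. Here the congruence of the pieces of $K$ replaces the branching property. It has been used in a similar way for self-affine carpets (see Peres \cite{Pe}). Since it involves no change of scale, we need no regular variation.

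Most of the work goes into the second step, for which the overlaps must make the density fluctuate at every scale while the number of codings stays bounded. We perturb two digits alternately, a device used by Baker \cite{Ba} to produce very close pieces without exact overlaps (see also B\'ar\'any and K\"aenm\"aki \cite{BK}). The averaging over parameters in Theorems \ref{plane} and \ref{typical}, and the argument for Theorem \ref{plane} (i), follow \cite{PSS}. Theorem \ref{typical} also relies on a theorem of Shmerkin \cite{Sh}. Building a gauge from levels at which a tail distribution drops sharply is an idea found in Watanabe \cite{Wa} for Galton--Watson trees. Our arrangement in finite batches, with a final scale for the uncovered points, is that of \cite{OA} for SLE.

\medskip

Section \ref{meas} collects the density theorems. Section \ref{cod} shows that an exact measure must be comparable to $\mu$. Section \ref{est} introduces a two-parameter family of systems and proves two estimates on it. The results stated above are proved in Section \ref{proofs}.

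\section{Notation, definitions and preliminary results.}

\subsection{Hausdorff and packing measures.}\label{meas}

For Hausdorff measures in $\R^d$, it is enough to consider regular gauges. Indeed, given a gauge $g$, put
$$\tilde g(r)=\inf_{t>0}\,g(t)\max(1,r/t)^d=\inf_{0<t\le r}g(t)(r/t)^d,\qquad r>0.$$
A set of diameter $r$ is covered by $C_d(r/t)^d$ sets of diameter at most $t$, for any $t\le r$. If $\tilde g(r)=0$ for some $r>0$, it follows that $\cH_g$ vanishes identically. Otherwise $\tilde g$ is a regular gauge and $\cH_{\tilde g}\le\cH_g\le C_d\cH_{\tilde g}$.

We use the following classical comparison results.

\begin{lemma}\label{compare}
Let $g$ be a gauge, let $S\subset\R^d$ be a Borel set and let $c\in(0,\infty)$.
\begin{description}
\item[(i)] Suppose that $g$ is regular. If $\overline\theta_g\le c$ on $S$, then $\mu(S)\le Cc\,\cH_g(S)$. If $\overline\theta_g\ge c$ on $S$, then $c\,\cH_g(S)\le C\mu(S)$. The constant $C$ depends only on $g$ and $d$.
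\item[(ii)] If $\underline\theta_g\le c$ on $S$, then $\mu(S)\le c\,\cP_g(S)$. If $\underline\theta_g\ge c$ on $S$, then $c\,\cP_g(S)\le\mu(S)$.
\end{description}
\end{lemma}

Point (i) is due to Rogers and Taylor \cite{RT}. For (ii), see Taylor and Tricot \cite{TT} and Cutler \cite{Cu}. No regularity is needed in (ii), because packings are weighted by radii. Its first assertion follows from the Vitali covering theorem for Radon measures (\cite{Ma}, Theorem 2.8), and its second from the disjointness of the balls and the outer regularity of $\mu$.

\subsection{Codings and neighbours.}\label{cod}

We write $w|n$ for the first $n$ letters of $w$. For $w\in\cD^n$, the set $K_w=\pi(w)+\lambda^nK$ is a {\it cylinder of length $n$}. Cylinders of equal length are translates of one another.

\subparagraph{Identification of exact measures.}

\begin{lemma}\label{rigid}
Let $\cM$ be a translation invariant Borel measure on $\R^d$ such that $0<\cM(K)<\infty$. Suppose that $\cM$-almost every point of $K$ has at most $p$ codings. Then there is $c\in(0,\infty)$ such that
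\begin{equation}\label{rig}
\cM(\,\cdot\,\cap K)\le c\mu\le p\,\cM(\,\cdot\,\cap K).
\end{equation}
If $\cM=\cH_g$ with $g$ regular, then $\overline\theta_g$ lies $\mu$-a.e.\ in a compact subinterval of $(0,\infty)$. If $\cM=\cP_g$, the same is true of $\underline\theta_g$.
\end{lemma}

\begin{proof}
Let $n_w(x)$ be the number of codings of $x$ that begin with the finite word $w$. It is the increasing limit, as $k\to\infty$, of the number of extensions $w'\in\cD^k$ of $w$ such that $x\in K_{w'}$. So it is a Borel function, and it vanishes outside $K_w$. Put $c=\int n_\emptyset\,d\cM\in(0,\infty)$.

The functions $n_w$, $w\in\cD^k$, are translates of one another and their sum is $n_\emptyset$. Each of them therefore has integral $cN^{-k}$. For a continuous function $f$, we get
$$\int fn_\emptyset\,d\cM=\lim_{k\to\infty}\sum_{w\in\cD^k}cN^{-k}f(\pi(w))=c\int f\,d\mu.$$
Thus $n_\emptyset\cM=c\mu$, which gives (\ref{rig}). For the last assertions, apply Lemma \ref{compare} to the subsets of $K$ where the density is above a large constant or below a small one. By (\ref{rig}), these sets are $\mu$-negligible.
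\end{proof}

\subparagraph{Neighbours.}
Fix $\Delta\ge1$ such that $|z_a-z_{a'}|\le(1-\lambda)\Delta$ for all letters $a,a'$. Two words $w,w'\in\cD^n$ are {\it neighbours} if
$$|\pi(w)-\pi(w')|\le2\Delta\lambda^n.$$
In that case $w|k$ and $w'|k$ are neighbours for all $k\le n$, because $\lambda\le1/2$. Words whose cylinders meet are neighbours. Let $V(w)$ be the number of neighbours of $w$, including $w$, and put $V_n(\omega)=V(\omega|n)$. The definitions give
\begin{equation}\label{ball}
\mu\big(B(\pi(\omega),\lambda^n)\big)\le N^{-n}V_n(\omega)\le\mu\big(B(\pi(\omega),3\Delta\lambda^n)\big).
\end{equation}
The neighbours of $aw$ that begin with the letter $a$ are the words $aw'$, where $w'$ is a neighbour of $w$. In particular,
\begin{equation}\label{mono}
V(aw)\ge V(w).
\end{equation}

\subparagraph{Thin overlaps.}
Let $q_k$ be the proportion of words of length $k$ that have a neighbour with a different first letter. We say that the system has {\it thin overlaps} if $q_k=O(\rho^k)$ for some $\rho<1$.

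Assume this, and let $\xi_1,\xi_2,\dots$ be independent uniform letters. The variable $V(\xi_k\dots\xi_1)$ has the law of $V_k$. It is non-decreasing in $k$, and it increases at step $k$ with probability $q_k$. Let $L$ be the last step at which it increases, with $L=0$ if there is none. Then
\begin{equation}\label{depth}
\bP(L\ge k)=O(\rho^k),\qquad V_\infty:=\lim_kV(\xi_k\dots\xi_1)=V(\xi_L\dots\xi_1)<\infty\quad\text{a.s.}
\end{equation}
Each $V_k$ is stochastically dominated by $V_\infty$.

\begin{lemma}\label{thin}
Suppose that the system has thin overlaps.
\begin{description}
\item[(i)] $\mu$-almost every point has a single coding. The same holds $\cM$-a.e.\ on $K$, for any translation invariant Borel measure $\cM$ with $\cM(K)<\infty$.
\item[(ii)] The packing measure with gauge $r^s$ is exact for $K$.
\end{description}
\end{lemma}

\begin{proof}
Choose $y$ such that $\bP(V_\infty\le y)\ge1/2$. At least $N^k/2$ words of length $k$ have at most $y$ neighbours. So there are at least $N^k/(2y)$ pairwise disjoint cylinders of length $k$, and
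\begin{equation}\label{cyl}
\cM(K_w)\le2yN^{-k}\cM(K),\qquad w\in\cD^k.
\end{equation}
Let $\Omega_n$ be the set of $\omega$ such that $\pi(\omega)$ has another coding that first differs from $\omega$ at index $n$. The elements of $\Omega_n$ have at most $q_kN^{n+k}$ distinct prefixes of length $n+k$. Letting $k\to\infty$ and using (\ref{cyl}), we see that $\Omega_n$ is $\bP$-negligible and that $\pi(\Omega_n)$ is $\cM$-negligible. This proves (i).

Let $g(r)=r^s$. By (\ref{ball}), $\underline\theta_g$ is bounded below by a positive constant on all of $K$. With probability at least $1/2$, we have $V_n\le y$ for infinitely many $n$, and then $\underline\theta_g(\pi(\omega))\le y$. Lemma \ref{compare} (ii) gives (ii).
\end{proof}

\subsection{Estimates.}\label{est}

We now define the family in which the system of Proposition \ref{dens} will be found. We have not tried to make the constants small. Put
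$$A=\{100^i\,;\,1\le i\le2\cdot10^4\},\qquad E=\{0\}\cup\{100^{2i}-100^{2i-1}\,;\,1\le i\le10^4\},$$
so that $E\subset A-A$. Put also
$$A^\circ=A\setminus\{100\},\qquad a_*=\max A,\qquad\Delta=10a_*,\qquad b=100\Delta,\qquad\lambda=1/b.$$
We need three elementary facts.
\begin{description}
\item[(a)] A non-zero integer has at most one representation $a-a'$ with $a,a'\in A$.
\item[(b)] If $\sigma$ is a non-zero integer, at most five elements $e\in E$ satisfy $e+\sigma\in A-A$.
\item[(c)] If the integers $x_k$ satisfy $|x_k|\le\Delta$ and $|\sum_{k\ge0}x_k\lambda^k|\le\lambda^n/2$, then $x_0=\dots=x_n=0$.
\end{description}
To check them, note that a combination of elements of $A$ with integer coefficients in $[-8,8]$ vanishes only if it is trivial. This gives (a). In (b), we may assume that one such $e$ exists. Then $\sigma$ is a non-trivial combination whose coefficients have absolute values summing to at most $4$. If $e\ne0$ involves none of the elements of $A$ occurring in $\sigma$, the corresponding sum for $e+\sigma$ lies between $3$ and $6$, so $e+\sigma\notin A-A$. This leaves $e=0$ and at most four other values. For (c), a first non-zero coefficient at index $k$ makes the series at least $\lambda^k(1-1/99)$ in absolute value.

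The parameters range over the Cantor set
$$\cC=\Big\{\sum_{k\ge1}e_k\lambda^k\,;\ e_k\in E\Big\}\subset[0,1/100].$$
By (c), a point of $\cC$ determines its digits $e_k$. We call it {\it terminating} if finitely many of them are non-zero. Terminating points are dense in $\cC$. For $(u,v)\in\cC^2$, consider the system with alphabet $\cD=A\cup\{\su,\sv\}$ and digits
$$z_a=a\quad(a\in A),\qquad z_\su=100+u,\qquad z_\sv=100+v.$$
The constant $\Delta$ meets the requirement of Section \ref{cod} for all these systems.

Let $F^\su_j$ be the set of $(u,v)\in\cC^2$ for which some point has two codings $\omega,\omega'$ such that
$$\gamma_k:={\bf 1}_{\{\omega_k=\su\}}-{\bf 1}_{\{\omega'_k=\su\}}$$
is non-zero for at least two indices $k\le j$. Define $F^\sv_j$ in the same way with the letter $\sv$. These sets increase with $j$. They are compact, being projections of compact subsets of $\cC^2\times\cD^\N\times\cD^\N$.

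\begin{lemma}\label{bad}
For all $j$ and all $v\in\cC$, the set $\{u\,;\,(u,v)\in F^\su_j\}$ is nowhere dense in $\cC$. The symmetric statement holds for $F^\sv_j$.
\end{lemma}

\begin{proof}
The set is closed, so it suffices to show that it is negligible when the digits $e_k$ of $u$ are independent and uniform on $E$. Fix $v$. We may also fix the first two indices $i<r$ at which $\gamma_k\ne0$, and we put $h=r-i$. Exchanging $\omega$ and $\omega'$ if necessary, we assume $\gamma_i=-1$.

Define $\beta_k$ like $\gamma_k$, with the letter $\sv$. The equation $\pi(\omega)=\pi(\omega')$ reads $\sum_k(\alpha_k+u\gamma_k+v\beta_k)\lambda^k=0$, where $\alpha_k\in A-A$. Put $\sigma_k=\alpha_k-e_{k-i}$, with $e_l=0$ for $l\le0$. The equation becomes
\begin{equation}\label{sol}
\sum_{k\ge0}\sigma_k\lambda^k+u\sum_{k\ge r}\gamma_k\lambda^k+v\sum_{k\ge0}\beta_k\lambda^k=0.
\end{equation}

Fix $n$ and let $1\le l\le n$. Consider two solutions of (\ref{sol}), the second marked with primes. Suppose that they have the same $\gamma_k$ and $\beta_k$ for $k\le n+r$, and the same $e_1,\dots,e_{l-1}$. Then
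$$|u-u'|\le2a_*\lambda^l,\qquad|u-u'-(e_l-e'_l)\lambda^l|\le2a_*\lambda^{l+1}.$$
Subtracting the two equations, we obtain
$$\Big|\sum_{k\ge0}(\sigma_k-\sigma'_k)\lambda^k+\gamma_r(e_l-e'_l)\lambda^{l+r}\Big|\le7a_*\lambda^{l+r+1}\le\tfrac12\lambda^{l+r}.$$
The coefficients on the left are integers bounded by $5a_*$. By (c),
\begin{equation}\label{two}
\sigma_{l+i}=\sigma'_{l+i}\qquad\text{and}\qquad\sigma_{l+r}-\sigma'_{l+r}=-\gamma_r(e_l-e'_l).
\end{equation}

We now count the possible values of $(e_1,\dots,e_n)$. Fix $\gamma_k$ and $\beta_k$ for $k\le n+r$, and fix the set
$$Z=\{1\le l\le n+h\,;\ \sigma_{l+i}=0\}.$$
Suppose that $e_1,\dots,e_{l-1}$ are given. If $l\notin Z$, then $\sigma_{l+i}$ is non-zero, and it is determined by (\ref{two}). Since $e_l+\sigma_{l+i}=\alpha_{l+i}\in A-A$, fact (b) leaves at most five values for $e_l$. If $l+h\in Z$, then $\sigma_{l+r}=0$, and (\ref{two}) leaves at most one value for $e_l$.

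The remaining indices form a set $S\subset Z\cap[1,n]$ such that $S+h$ is disjoint from $Z$. Hence $\#S\le(n+h)/2$. In total, the number of possible $(e_1,\dots,e_n)$ is at most
$$9^{n+r+1}\,2^{n+h}\,5^n\,(\#E)^{(n+h)/2}.$$
This is $o((\#E)^n)$, because $\#E>90^2$.
\end{proof}

For terminating parameters, the next lemma provides a word after which all nearby words are forced to agree.

\begin{lemma}\label{sync}
Let $u,v\in\cC$ be terminating. There is a finite word $W$ over $A^\circ$ with the following property. Let $w,w'\in\cD^n$ satisfy
\begin{equation}\label{close}
|\pi(w|k)-\pi(w'|k)|\le3\Delta\lambda^k,\qquad0\le k\le n.
\end{equation}
If $w$ ends with $W$ followed by $r$ letters of $A^\circ$, then $w$ and $w'$ have the same last $r$ letters.
\end{lemma}

\begin{proof}
Choose $q$ such that $u,v\in\lambda^q\Z$. Put $t_k=\lambda^{-k}(\pi(w'|k)-\pi(w|k))$. These numbers belong to the finite set $T=\lambda^q\Z\cap[-3\Delta,3\Delta]$, and
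\begin{equation}\label{rec}
t_{k+1}=b\,(t_k+z_{w'_k}-z_{w_k}).
\end{equation}
In particular $|t_k+z_{w'_k}-z_{w_k}|\le3/100$. Suppose that $w_k\in A^\circ$. There are two cases.
\begin{itemize}
\item[-] If $|t_k|\le1$, then $w'_k=w_k$, since no other digit is within distance $2$ of $w_k$. So $t_{k+1}=bt_k$.
\item[-] If $|t_k|>1$, let $a'$ be the element of $A$ nearest to $z_{w'_k}$. Then $w_k-a'$ is the integer nearest to $t_k$, and it is not zero. By (a), $t_k$ determines $w_k$ and $a'$. This leaves at most three values for $w'_k$.
\end{itemize}

Given a word over $A^\circ$, call {\it path} a choice of a starting value and of letters $w'_k$ such that the solution of (\ref{rec}) stays in $T\setminus\{0\}$ from beginning to end. Choose the letters of the word independently and uniformly in $A^\circ$. At each step, the mean number of continuations of a path is at most $1$ in the first case, and at most $3/\#A^\circ<1/2$ in the second. Starting from a given non-zero value, the evolution is deterministic until the second case occurs, and this happens within $q+2$ steps. So the mean number of paths is at least halved every $q+2$ steps.

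Consequently some word $W$ over $A^\circ$ admits no path. Under the assumptions of the lemma, $t_k$ therefore vanishes at the latest when $W$ has been read. By the first case, $t_k$ then stays equal to $0$, and $w'_k=w_k$, as long as $w_k\in A^\circ$.
\end{proof}

\section{Proofs of the main results.}\label{proofs}

\subsection{Proof of Proposition \ref{dens} and of Theorem \ref{line}.}

We obtain $(u,v)$ as a limit of terminating pairs, moving one coordinate at a time. At every scale, one of the two coordinates then looks terminating, and it supplies two words with almost the same image under $\pi$. We write such words into a typical coding, at places where Lemma \ref{sync} guarantees that no neighbour is lost. This hardly changes the law of the coding, but it multiplies the mass of small balls by a factor that tends to infinity.

\subparagraph{Choice of the parameters.}
Put $F_j=F^\su_j$ for odd $j$ and $F_j=F^\sv_j$ for even $j$. We use the supremum norm on $\cC^2$. Start with $p_1=(0,0)$, $k_0=0$ and $\varepsilon_0=1$. At step $j\ge1$, we are given $k_{j-1}$, $\varepsilon_{j-1}$ and a terminating pair $p_j=(u_j,v_j)$, with $p_j\notin F_{j-1}$ if $j\ge2$. We describe the step for odd $j$. For even $j$, the two coordinates exchange roles.

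Write $v_j=\sum_{k=1}^q(a_k-a'_k)\lambda^k$ with $a_k,a'_k\in A$, and consider the two words
$$X_j=(\sv,a'_1,\dots,a'_q),\qquad Y_j=(100,a_1,\dots,a_q).$$
For every parameter $(u,v)$, we have
\begin{equation}\label{XY}
\pi(X_j)-\pi(Y_j)=v-v_j.
\end{equation}
Let $W_j$ be the word given by Lemma \ref{sync} for $p_j$. Let $B_j$ be $W_j$ followed by $j(q+1)$ copies of a fixed letter of $A^\circ$. Let $B'_j$ be $W_j$ followed by $j$ copies of $X_j$. These are two distinct words of the same length $\ell_j$.

Cut a uniform random word of length $m\ell_j$ into $m$ consecutive slots of length $\ell_j$. Let $R$ and $R'$ be the numbers of slots that carry $B_j$ and $B'_j$. The {\it $j$-th substitution} chooses uniformly one of the slots carrying $B_j$ and writes $B'_j$ in it. It does nothing if $R=0$.

Counting preimages shows that the new word has density at least $R'/(R+1)$ with respect to the uniform law. By the law of large numbers, this ratio tends to $1$ in probability as $m\to\infty$. We can therefore choose $m=m_j$ so large that
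\begin{equation}\label{tv}
\bP(R=0)\le2^{-j}\quad\text{and}\quad d_{\rm TV}(\text{law of the new word},\,\text{uniform law})\le2^{-j}.
\end{equation}

Put $k_j=k_{j-1}+m_j\ell_j$. Choose
$$0<\varepsilon_j\le\min(\varepsilon_{j-1}/2,\ \lambda^{k_j}/10),$$
such that, if $j\ge2$, the closed ball with centre $p_j$ and radius $2\varepsilon_j$ does not meet $F_{j-1}$. By Lemma \ref{bad}, there is a terminating $u_{j+1}$ such that $|u_{j+1}-u_j|\le\varepsilon_j$ and $p_{j+1}:=(u_{j+1},v_j)\notin F_j$. This ends step $j$.

The pairs $p_j$ converge to some $p=(u,v)\in\cC^2$, and $|p-p_j|\le2\varepsilon_j$. From now on $\pi$, $K$, $\mu$ and $V$ refer to $p$. We write $\pi_j$ for the map associated with $p_j$. For every word $w$,
\begin{equation}\label{approx}
|\pi(w)-\pi_j(w)|\le4\varepsilon_j\le\lambda^{k_j}/2.
\end{equation}
The coordinate used in (\ref{XY}) is the same in $p_j$ and in $p_{j+1}$. Hence
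\begin{equation}\label{near}
|\pi(X_j)-\pi(Y_j)|\le2\varepsilon_{j+1}\le\lambda^{k_{j+1}}/5.
\end{equation}

\subparagraph{Proof of Proposition \ref{dens} (i).}
By construction, $p$ belongs to no $F_j$, and so to none of the sets $F^\su_j$ and $F^\sv_j$. Fix $x\in K$. For any two codings of $x$, the sets of positions of the letter $\su$ differ by at most one element. By parity, three sets cannot differ pairwise by exactly one element. So there are at most two possible sets of positions for $\su$, and likewise for $\sv$. By (c), two codings of $x$ with the same positions of $\su$ and of $\sv$ are equal. \qed

\subparagraph{Proof of Proposition \ref{dens} (ii).}
Fix $j_0\ge1$ and let $\omega$ have law $\bP$. Independently for each $j\ge j_0$, apply the $j$-th substitution to the letters of $\omega$ in positions $[k_{j-1},k_j)$. Call the result $\omega^*$. By (\ref{tv}), its law is within $2^{1-j_0}$ of $\bP$ in total variation.

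Let $J_j$ be the set of positions that follow $W_j$ in the slot chosen by the $j$-th substitution. We put $J_j=\emptyset$ if no slot is chosen. The words $\omega$ and $\omega^*$ agree outside $\bigcup_jJ_j$. By (\ref{tv}) and the Borel--Cantelli lemma, almost surely $J_j\ne\emptyset$ for all large $j$. We claim that if $J_j\ne\emptyset$, then
\begin{equation}\label{gain}
\mu\big(B(\pi(\omega^*),4\Delta\lambda^n)\big)\ge2^jN^{-n}V_n(\omega),\qquad k_j\le n\le k_{j+1}.
\end{equation}

\noindent{\it Proof of (\ref{gain}):} let $w'$ be a neighbour of $w=\omega|n$. We first show that $w'$ agrees with $w$ on $J_i\cap[0,n)$, for every $i$. Suppose that this set is non-empty, and cut both words after its last element. The resulting prefixes have length at most $k_i$. Prefixes of neighbours are neighbours, so by (\ref{approx}) they satisfy (\ref{close}) for the map $\pi_i$. The prefix of $w$ ends with $W_i$ followed by letters of $A^\circ$, which occupy the positions $J_i\cap[0,n)$. Lemma \ref{sync} gives the agreement.

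Now overwrite the letters of $w'$ in all these positions by those of $\omega^*$. By the agreement just proved, this defines an injective map $w'\mapsto w''$ on the neighbours of $w$, and
$$\pi(w'')-\pi(\omega^*|n)=\pi(w')-\pi(w).$$
Since $n\ge k_j$, each $w''$ carries $j$ copies of $X_j$ on $J_j$. Replacing any subset of these copies by $Y_j$, we obtain altogether $2^jV_n(\omega)$ distinct words of length $n$. By (\ref{near}), the replacements change the value of $\pi$ by at most $\sum_{k\ge0}\lambda^k\lambda^{k_{j+1}}/5\le\lambda^n$. The images of all these words are thus within $3\Delta\lambda^n$ of $\pi(\omega^*|n)$. So their cylinders lie in $B(\pi(\omega^*),4\Delta\lambda^n)$, which proves (\ref{gain}).

\medskip

It remains to remove the factor $4\Delta$ from the radius. Let $\omega^\circ$ be $\omega^*$ preceded by two independent uniform letters. Its law is also within $2^{1-j_0}$ of $\bP$. Let $\lambda^{n+1}<r\le\lambda^n$, with $k_j\le n\le k_{j+1}$ and $J_j\ne\emptyset$. Then $b^2r\ge4\Delta\lambda^n$. The self-similarity of $\mu$, together with (\ref{gain}) and (\ref{ball}), gives
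$$\mu\big(B(\pi(\omega^\circ),r)\big)\ge N^{-2}\mu\big(B(\pi(\omega^*),b^2r)\big)\ge N^{-2}2^j\mu\big(B(\pi(\omega),r)\big).$$
Therefore, almost surely,
$$\lim_{r\to0}\ \frac{\mu(B(\pi(\omega^\circ),r))}{\mu(B(\pi(\omega),r))}=\infty.$$
Let $\theta$ stand for $\overline\theta_g$ or $\underline\theta_g$. Almost surely, $\theta(\pi(\omega))>0$ implies $\theta(\pi(\omega^\circ))=\infty$. Hence
$$\mu(\theta>0)\le\mu(\theta=\infty)+2^{1-j_0}.$$
As $j_0$ is arbitrary, $\mu(0<\theta<\infty)=0$. \qed

\subparagraph{Proof of Theorem \ref{line}.}
Take the system of Proposition \ref{dens}, and suppose that $\cH_g$ or $\cP_g$ is exact for $K$. In the first case we may assume that $g$ is regular, by Section \ref{meas}. Proposition \ref{dens} (i) allows us to apply Lemma \ref{rigid} with at most four codings. The corresponding density is then positive and finite $\mu$-a.e. This contradicts Proposition \ref{dens} (ii). \qed

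\subsection{Proof of Theorem \ref{plane}.}

We call $(0,1)$ the upper letter and the other three the lower letters. We restrict $u$ to a bounded interval $I$, on which one constant $\Delta$ can be used. Below, $C$ denotes constants that depend only on $\lambda$ and $I$.

\subparagraph{The overlaps are thin.}
Since $\lambda<2/5$, a series $\sum_kx_k\lambda^k$ with $x_k\in\{0,\pm1\}$ and first non-zero coefficient at index $l$ has absolute value at least $\lambda^l/3$. Apply this to the second coordinate of $\pi$. We find an integer $l_0$ such that neighbours have their upper letters in the same positions, except possibly among the last $l_0$ positions. At most $C(3^2+1)^k$ pairs of words of length $k$ have this property.

Take such a pair, with $k>l_0$ and with different first letters. Both first letters are lower ones. The first coordinate of $\pi(w)-\pi(w')$ is then $\alpha+u\gamma$, where $\alpha$ and $\gamma$ do not depend on $u$ and $\max(|\alpha|,|\gamma|)\ge1/3$. So the set of $u\in I$ for which $w$ and $w'$ are neighbours has measure at most $C\lambda^k$. It follows that
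$$\int_Iq_k\,du\le C4^{-k}10^k\lambda^k=C(5\lambda/2)^k.$$
For $5\lambda/2<\rho<1$, we get $\sum_k\rho^{-k}q_k<\infty$ for almost every $u\in I$. We fix such a $u$. The system has thin overlaps, and Lemma \ref{thin} (ii) proves (i).

\subparagraph{There is no exact Hausdorff measure.}
Suppose that $0<\cH_g(K)<\infty$, where we may take $g$ regular. By Lemmas \ref{thin} and \ref{rigid}, there is $c\in(1,\infty)$ such that for $\mu$-almost all $x$,
\begin{equation}\label{bounds}
c^{-1}<\limsup_{n\to\infty}\frac{\mu(B(x,\lambda^n))}{g(\lambda^n)}<c.
\end{equation}
Fix $k\ge1$. For $\bP$-almost every $\omega$, the point $x=\pi(\omega)$ has a single coding, so it is at positive distance from the other cylinders of length $k$. Put $x'=\pi(\omega_k\omega_{k+1}\dots)$. For all large $n$, we then have
$$\mu(B(x,\lambda^{n+k}))=4^{-k}\mu(B(x',\lambda^n)).$$
The point $x'$ has law $\mu$, so it satisfies (\ref{bounds}). Hence, for some $n_0$, the set
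$$G=\big\{x\in K\,;\ \mu(B(x,\lambda^{n+k}))\le c\,4^{-k}g(\lambda^n)\text{ for all }n\ge n_0\big\}$$
has positive measure. By the density theorem for Radon measures (\cite{Ma}, Corollary 2.14), we can choose a $\mu$-density point $x=\pi(\omega)$ of $G$ that satisfies (\ref{bounds}). Since $g$ is regular,
\begin{equation}\label{small}
\mu(B(x,3\Delta\lambda^n)\setminus G)=o(g(\lambda^n)).
\end{equation}

Let $S_n$ be the union of the cylinders $K_{ww'}$, where $w$ is a neighbour of $\omega|n$ and $w'$ consists of $k$ lower letters. Then $S_n\subset B(x,3\Delta\lambda^n)$ and $\mu(S_n)\ge(3/4)^k4^{-n}V_n(\omega)$. By (\ref{ball}), (\ref{bounds}) and (\ref{small}), there are infinitely many $n$ such that
\begin{equation}\label{low}
\mu(S_n\cap G)\ge(2c)^{-1}(3/4)^kg(\lambda^n).
\end{equation}

On the other hand, the second coordinate of $\pi$ takes at most $2^{l_0}$ values on the neighbours of $\omega|n$. So $S_n$ lies in $2^{l_0}$ rectangles of width $6\Delta\lambda^n$ and height $\Delta\lambda^{n+k}$. It is therefore covered by $C\lambda^{-k}$ sets of diameter at most $\lambda^{n+k}$. For $n\ge n_0$, the definition of $G$ gives
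$$\mu(S_n\cap G)\le C\lambda^{-k}c\,4^{-k}g(\lambda^n).$$
Comparing with (\ref{low}), we get $(3\lambda)^k\le2Cc^2$. Neither $C$ nor $c$ depends on $k$, and $3\lambda>1$. This is a contradiction, which proves (ii). \qed

\subsection{Proof of Theorem \ref{typical}.}

We use the following result of Shmerkin (\cite{Sh}, Theorem 6.2 and Lemma 1.7). Consider a system on the line with $N\lambda<1$. Suppose that there is $\delta>0$ such that, for infinitely many $k$, distinct words $w,w'\in\cD^k$ satisfy $|\pi(w)-\pi(w')|\ge\delta^k$. Then for every $\varepsilon>0$ there is $C_\varepsilon$ such that
\begin{equation}\label{frost}
\mu(B(x,r))\le C_\varepsilon r^{s-\varepsilon},\qquad x\in\R,\ 0<r\le1.
\end{equation}

\subparagraph{Moments of $V_\infty$.}
After a translation, one digit of the system in $\R^m$ is $0$, so that the image of a finite word belongs to its cylinder. The first-level pieces are disjoint. Hence the images in $\R^m$ of two words that first differ at index $l$ are at distance at least $c\lambda^l$, for some $c>0$.

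Restrict $t$ to a ball, on which one constant $\Delta$ can be used for the projected systems. For $z\ne0$, the set of $t$ in this ball such that $|\langle t,z\rangle|\le\varepsilon$ has measure at most $C\varepsilon/|z|$. Summing over pairs of words gives two estimates. First, the integral of $q_k$ over the ball is at most $C(N\lambda)^k$. Second, the set of $t$ for which two distinct words of length $k$ have projected images within $(\lambda/(2N^2))^k$ of each other has measure at most $C2^{-k}$.

For almost every $t$, the projected system therefore has thin overlaps and satisfies (\ref{frost}). We fix such a $t$ and drop it from the notation. By (\ref{ball}) and (\ref{frost}), we have $V(w)\le C'_\varepsilon\lambda^{-\varepsilon k}$ for all $w\in\cD^k$. Thus $V_\infty\le C'_\varepsilon\lambda^{-\varepsilon L}$ for every $\varepsilon>0$. By (\ref{depth}), $V_\infty$ has finite moments of all orders.

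It suffices to find a regular gauge $g$ such that $0<\cH_g(K)<\infty$. Indeed, Lemma \ref{thin} (i) and Lemma \ref{rigid} with a single coding then show that $\cH_g(\,\cdot\,\cap K)$ is a multiple of $\mu$, and we multiply $g$ by a constant. If $V_\infty$ is essentially bounded, then $V$ is bounded on the set of finite words, and $g(r)=r^s$ works by (\ref{ball}) and Lemma \ref{compare}. So we assume that
$$P(y):=\bP(V_\infty>y)>0\qquad\text{for all }y.$$

\subparagraph{The gauge.}
Since $P$ decays faster than any power, $\liminf_{y\to\infty}P(2y)/P(y)=0$. For each $j\ge1$, choose $y_j\ge1$ and then an integer $\ell_j\ge1$ such that
$$P(2y_j)\le2^{-j}P(y_j),\qquad\bP(V_{\ell_j}>y_j)\ge P(y_j)/2.$$
Put $m_j=\lceil2j/P(y_j)\rceil$, $k_0=0$ and $k_j=k_{j-1}+m_j\ell_j+1$. The $j$-th {\it batch} consists of the integers $n=k_{j-1}+i\ell_j$, $1\le i\le m_j$, and for these we put $\psi_n=y_j$. We also put $\psi_{k_j}=j$. Let $\Lambda$ be the set of $n$ for which $\psi_n$ has been defined. Then
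\begin{equation}\label{sum}
\sum_{n\in\Lambda}\bP(V_n>2\psi_n)\le\sum_{j\ge1}\big(3j2^{-j}+P(2j)\big)<\infty.
\end{equation}
Define
$$g(r)=\inf_{n\in\Lambda}\ \psi_nN^{-n}\max(1,r\lambda^{-n}).$$
This function is non-decreasing, and $g(cr)\le cg(r)$ for $c\ge1$. We have $g(r)\ge r^s$, because $s<1$ and $\psi_n\ge1$. We have $g(0+)=0$, because $jN^{-k_j}\to0$. So $g$ is a regular gauge.

\subparagraph{Lower bound.}
By (\ref{sum}), the Borel--Cantelli lemma and (\ref{ball}), there are a constant $C$ and a Borel set $G\subset K$ with $\mu(G)>0$ such that
$$\mu(B(x,\lambda^n))\le C\psi_nN^{-n},\qquad x\in G,\ n\in\Lambda.$$
A set $S$ of diameter $r$ is covered by at most $2\max(1,r\lambda^{-n})$ intervals of length $\lambda^n$. Taking the infimum over $n\in\Lambda$, we get $\mu(S\cap G)\le2Cg(r)$. Hence $\cH_g(K)\ge\mu(G)/(2C)>0$.

\subparagraph{Upper bound.}
Fix $j$. Call a word $w\in\cD^{k_j}$ {\it good} if $V(w|n)>y_j$ for some $n$ in the $j$-th batch. By (\ref{mono}), $V(w|n)$ is at least the value of $V$ on the last $\ell_j$ letters of $w|n$. As $n$ runs through the batch, these blocks of letters are disjoint. So the proportion of words that are not good is at most $(1-P(y_j)/2)^{m_j}\le e^{-j}$. The sum of $g({\rm diam}\,K_w)$ over these words is at most
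$$e^{-j}N^{k_j}g(\Delta\lambda^{k_j})\le\Delta je^{-j}.$$

By (\ref{ball}), every point in the cylinder of a good word is the centre of a ball $B$ of radius $r=3\Delta\lambda^n$, with $n$ in the $j$-th batch, such that
$$g(10r)\le30\Delta\,\psi_nN^{-n}\le30\Delta\,\mu(B).$$
By the $5r$-covering lemma, some disjoint subfamily of these balls covers all such points once the radii are multiplied by $5$. The sum of $g({\rm diam})$ over the enlarged balls is at most $30\Delta$.

Together, the two families cover $K$, and their diameters tend to $0$ as $j\to\infty$. Thus $\cH_g(K)\le30\Delta$, and the theorem follows. \qed

\end{document}
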